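\documentclass[twocolumn,showpacs,amsmath,amssymb,prl]{revtex4}

\newcommand{\av}{_{\rm av}}

\begin{document}

\title{Exact inequalities for the dynamical exponent of the dirty
boson problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

It is shown that the dynamical exponent $z$ of the Bose glass to
superfluid transition is constrained even when the compressibility is
analytic. We consider hard core bosons in any random potential,
together with an arbitrarily small density of localized levels whose
couplings are broadly distributed, and prove an inequality between the
uniform and local order parameter susceptibilities. If these diverge
with system size as $L^{2-\eta}$ and $L^\theta$, it gives
$z \geq 2-\eta-\theta$. For conventional scaling of the two point
function this reads $z \geq \min(d,2-\eta)$. A second inequality gives
$z \leq d$ whenever the compressibility is finite. Conventional scaling
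with $\eta \leq 2-d$, the range indicated by simulations, therefore
forces $z=d$, and a fixed point of this kind with $z<d$ is unstable to
short range disorder. No scaling form for the free energy is used.

\end{abstract}

\pacs{64.60.Fr, 67.40.-w, 72.15.Rn, 05.30.Jp}

\maketitle

The scaling theory of the zero temperature transition from Bose glass
to superfluid \cite{FF,FWGF} made one sharp prediction: the exponent
$z$ relating the correlation time to the correlation length,
$\xi_\tau \sim \xi^z$, equals the spatial dimension $d$. The
compressibility $\kappa$ was argued to scale as $\xi^{z-d}$, and it is
finite in both phases. Weichman and Mukhopadhyay \cite{WM} pointed out
the gap in this reasoning. The gapless excitations of the glass can
supply a finite $\kappa$ through the analytic part of the free energy,
to which no scaling hypothesis applies. They concluded that $z$ may be
an independent exponent, which would account for the value $z=1.40(2)$
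found for hard core bosons in $d=2$ \cite{Baranger}.

The question has remained open. Later simulations in $d=2$ gave
$z=1.80(5)$ \cite{MeierWallin}, $1.85(15)$ \cite{Alvarez}, and
$1.88(8)$ and $1.99(5)$ for two different models \cite{Ng}. Data in
$d=3$ are consistent with $z=3$ \cite{Hitchcock,Yao}, and Ref.\
\cite{Yao} argues that the equality is exact. Further exponent
relations have been drawn from the disputed free energy ansatz
\cite{Syro}, while a recent nonperturbative renormalization group study
finds no consistent fixed point in $d=3$ \cite{Rabahi}. To our
knowledge, nothing has been proved about $z$ that is comparable to the
bound $\nu \geq 2/d$ \cite{CCFS}, where an exact finite size inequality
becomes a statement about an exponent once scaling is assumed. The
purpose of this paper is to supply such inequalities, on both sides of
$z=d$.

We first describe the idea informally. Suppose $z<d$. A critical sample
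of side $L$, at inverse temperature $\beta = L^z$, then holds a large
number, of order $L^{d-z}$, of localized levels within $1/\beta$ of the
chemical potential. These are the levels responsible for an analytic
$\kappa$. If weakly attached, each responds linearly to the order
parameter at its position, so their sum is a macroscopic variable that
follows the order parameter. By the $f$-sum rule, however, a coherent
sum of many slow variables is slower still, by a factor equal to their
number. The order parameter can therefore relax in time $\beta$ only if
that number is not large. The reasoning is related to resonance
counting in localization theory \cite{Levitov}, and to the effect of
rare resonances on Dirac points \cite{NHS}. The proof itself follows
the pattern of Bogoliubov's inequality \cite{MerminWagner}.

The model consists of hard core bosons, $n_i = b_i^\dagger b_i \in
\{0,1\}$, with Hamiltonian
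\begin{eqnarray}
H &=& \sum_x \epsilon_x n_x - \sum_{\langle xy \rangle} J_{xy}
(b_x^\dagger b_y + b_y^\dagger b_x)
\nonumber \\
&&+\ \sum_a \big[\epsilon_a n_a - g_a (b_a^\dagger b_{x_a}
+ b_{x_a}^\dagger b_a)\big],
\label{H}
\end{eqnarray}
where energies are measured from the chemical potential. The first line
is the usual dirty boson Hamiltonian on $V=L^d$ \emph{host} sites,
always labeled $x,y$. The joint distribution of the $\epsilon_x$ and of
the $J_{xy} \geq 0$ is arbitrary. The second line describes localized
levels, or \emph{traps}, $a$, each attached to one host site $x_a$. The
triples $(x_a,\epsilon_a,g_a)$ form a Poisson process, independent of
the host, with intensity $d\epsilon\, \lambda(dg)$ at each site, on
$|\epsilon| \leq 1$, $0<g \leq 1$. The total mass of $\lambda$ is finite
and may be as small as we please. We require only that, for some
$c,\sigma>0$,
\begin{equation}
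\Gamma(\gamma) \equiv \int_{g \leq \gamma} g^2 \lambda(dg)
\geq c\, \gamma^{2+\sigma}, \quad 0<\gamma \leq 1.
\label{tail}
\end{equation}
An example is $\lambda(dg) \propto g^{\sigma-1}dg$, which describes
tunneling through barriers of exponentially distributed width. We call
$\lambda$ \emph{broad} if every $\sigma>0$ is allowed, with $c$
depending on $\sigma$, as for $\lambda(dg) \propto dg/[g\ln^2(e/g)]$.
In all cases the added disorder is local, and is independent from site
to site.

Let $X_i = b_i + b_i^\dagger$ and $A(\tau) = e^{\tau H}Ae^{-\tau H}$.
For a Matsubara frequency $\omega$ define
\begin{equation}
(A,B)_\omega = \int_0^\beta d\tau \cos(\omega\tau)
\langle A(\tau) B \rangle
\label{form}
\end{equation}
and $\chi_{ij}(\omega) = (X_i,X_j)_\omega$. We abbreviate
$\chi_{ij}(0)$ to $\chi_{ij}$ and set $\ell_x = \chi_{xx} + 1/\beta$.
The uniform and local susceptibilities are
\begin{equation}
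\chi(\omega) = \frac{1}{V} \sum_{x,y} [\chi_{xy}(\omega)]\av,
\quad
\chi_{\rm loc} = \frac{1}{V} \sum_x [\ell_x]\av,
\end{equation}
where $[\,\cdot\,]\av$ averages over host and traps. Our main result is
that for every host, every $L$ and every $\beta \geq 2$,
\begin{equation}
\chi(\omega_1)
\left[\frac{\chi(\omega_1)}{\chi(0)}\right]^{1+\sigma/2}
\leq C \beta^{1+\sigma} \chi_{\rm loc},
\label{main}
\end{equation}
where $\omega_1 = 2\pi/\beta$ and $C$ depends only on $c$ and $\sigma$.
The companion inequality concerns $S(\tau) = \sum_{x,y} \langle
X_x(\tau) X_y \rangle$ and holds with or without traps:
\begin{equation}
\left[\frac{S(\beta/2)}{S(0)}\right]\av
\leq 4 \left(\frac{\kappa V}{\beta}\right)^{1/4}.
\label{upper}
\end{equation}
Here $\kappa = \beta V^{-1}[{\rm Var}\,N]\av$ is the full
compressibility, $N$ being the total boson number. Neither inequality
assumes criticality or scaling. We prove both, and then turn to the
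exponents.

We need two general properties of (\ref{H}) in a fixed sample. First,
in a real eigenbasis with energies $E_m$ and Boltzmann probabilities
$p_m$,
\begin{equation}
(A,B)_\omega = \sum_{m,n}
\frac{(p_m-p_n)(E_n-E_m)}{(E_n-E_m)^2+\omega^2} A_{mn}B_{nm},
\end{equation}
the fraction being read as $\beta p_m$ if $\omega=0$ and $E_m=E_n$.
Thus (\ref{form}) is a positive semidefinite symmetric form on real
symmetric operators. It obeys the Schwarz inequality, and for $\omega
\neq 0$ the $f$-sum bound
\begin{equation}
(A,A)_\omega \leq \omega^{-2} \langle [A,[H,A]] \rangle.
\label{fsum}
\end{equation}

Second, time ordered correlations are bounded by their Wick expansions.
For space-time points $u_k = (i_k,\tau_k)$, with time ordering
understood from now on,
\begin{equation}
\langle X(u_1) \cdots X(u_{2m}) \rangle \leq
\sum_{\rm pairings}\ \prod_{\{j,k\}} \langle X(u_j) X(u_k) \rangle.
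\label{wick}
\end{equation}
This is the analogue of Newman's Gaussian inequality \cite{Newman}. It
follows from the path switching familiar for dimers, whose application
to the quantum $XY$ model is known \cite{dimers}, and we include the
proof for completeness. Take the times distinct, the general case
following by continuity. Let $Z(U)$ be the partition function times the
correlation of the points in a set $U$. Expansion in the hopping writes
$Z(U)$ as an integral over periodic histories $n_i(\tau) \in \{0,1\}$
that change only by hops along bonds and by one flip at each point of
$U$. The weight is $\exp(-\int d\tau \sum_i \epsilon_i n_i)$, times
$J_{xy}d\tau$ or $g_a d\tau$ for each hop. All weights are nonnegative,
and hence so is the time ordered average of any product of $b$'s and
$b^\dagger$'s.

Now superpose a history $n$ from $Z(U)$ and a history $n'$ from
$Z(\emptyset)$. Apart from a set of measure zero, all jump events occur
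at different times. The set where $n \neq n'$ consists of time
intervals and complete time circles. A hop in either history terminates
exactly one interval at each of its two sites, and we join these two
intervals. A point of $U$ terminates exactly one interval. The
intervals therefore form closed loops, together with paths that pair up
the points of $U$. Exchange $n$ and $n'$ along the path from $u_1$ to
its partner $u_k$. This leaves $n+n'$ unchanged, and transfers the jump
at each end of each interval on the path to the other history. Every
hop on the path thus becomes a hop of the other history, and the flips
at $u_1,u_k$ pass to $n'$. The product of the weights is preserved, and
repeating the exchange undoes it. Hence $Z(U)Z(\emptyset) \leq
\sum_{k>1} Z(\{u_1,u_k\}) Z(U \setminus \{u_1,u_k\})$, and (\ref{wick})
follows by induction.

Consider next the effect of adding a single trap $a = (x,\epsilon,g)$
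to a given sample, which may already contain traps. Primes denote
quantities after the addition. We show that the effect is controlled by
the parameter
\begin{equation}
s = g^2 \beta \chi_{xx},
\end{equation}
which we assume to be at most 1. Let $\Phi = \int_0^\beta
X_x(\tau)d\tau$, so that $g^2 \langle \Phi^2 \rangle = s$, and let $R =
Z'/[Z(1+e^{-\beta\epsilon})]$. Each term of the expansion in $g$ is a
product of a correlation of the isolated trap and a correlation of the
original sample. Beyond zeroth order the trap factor is either zero or
the normalized weight of a single history, $e^{-\epsilon t}/
(1+e^{-\beta\epsilon})$ with occupied time $0 \leq t \leq \beta$. It
therefore lies in $[0,1]$. The sample factor is nonnegative. If we
replace the trap factor by 1 and sum over the direction of each hop,
$b_x$ and $b_x^\dagger$ combine into $X_x$. Thus, if $O$ is a product
of an even number of host operators $X$,
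\begin{equation}
\langle O \rangle \leq R \langle O \rangle'
\leq \langle O \cosh g\Phi \rangle,
\label{even}
\end{equation}
and this holds order by order in $g$.

Taking $O=1$ and using (\ref{wick}) gives $1 \leq R \leq e^{s/2}$ and
$g\,\partial_g R \leq s e^{s/2} \leq 2$. Therefore
\begin{equation}
g \langle b_a^\dagger b_x + b_x^\dagger b_a \rangle'
= \beta^{-1} g\, \partial_g \ln R \leq 2/\beta.
\label{kinetic}
\end{equation}
Taking $O = X_y(\tau)X_y(0)$, the right side of (\ref{even}) is at most
$e^{s/2}(\langle O \rangle + g^2\chi_{xy}^2)$. We integrate over $\tau$
and use $\chi_{xy}^2 \leq \chi_{xx}\chi_{yy}$ to obtain $\chi_{yy} \leq
R\chi'_{yy} \leq e^{s/2}(1+s)\chi_{yy}$. Hence
\begin{equation}
e^{-s/2} \leq \ell'_y/\ell_y \leq e^{3s/2}
\label{stable}
\end{equation}
for every host site $y$.

The expansion of $R\langle X_a(\tau)X_y(0) \rangle'$ contains only odd
powers of $g$, and is bounded in the same way by $\langle X_y(0) \sinh
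g\Phi \rangle$. Its first order term lies between 0 and $g\chi_{xy}$.
By (\ref{wick}), the remaining terms sum to a number between 0 and
$g\chi_{xy}(e^{s/2}-1)$. Let $P_y$ be the transform of the first order
term at frequency $\omega_1$. Then $|P_y| \leq g\beta\chi_{xy}$, and
since $1-R^{-1} \leq 1-e^{-s/2}$,
\begin{equation}
|\chi'_{ay}(\omega_1) - P_y| \leq 2\sinh(s/2)\, g\beta\chi_{xy}.
\label{linear}
\end{equation}
The first order term is $g$ times the convolution of $\langle
b_a(\tau) b_a^\dagger \rangle$ with $\langle b_x(\tau)b_y^\dagger
\rangle$, plus the same expression with $b \leftrightarrow b^\dagger$.
Since $H$ is real, this interchange amounts to $\tau \to \beta-\tau$ in
each factor. Thus $P_y = 2g\,{\rm Re}(DF)$, where
\begin{equation}
D = \frac{\tanh(\beta\epsilon/2)}{\epsilon - i\omega_1}, \quad
F = \int_0^\beta d\tau\, e^{i\omega_1\tau}
\langle b_x(\tau) b_y^\dagger \rangle,
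\end{equation}
and $2\,{\rm Re}\,F = \chi_{xy}(\omega_1)$. Reversing the sign of
$\epsilon$ conjugates $D$, so
\begin{equation}
\tfrac{1}{2}[P_y(\epsilon) + P_y(-\epsilon)]
= g\, ({\rm Re}\,D)\, \chi_{xy}(\omega_1).
\label{sym}
\end{equation}
We shall use only traps with $1 \leq v \equiv \beta|\epsilon| \leq 2$,
for which
\begin{equation}
{\rm Re}\,D = \beta\, \frac{v\tanh(v/2)}{v^2+4\pi^2}
\geq \frac{\beta}{100}.
\label{ReD}
\end{equation}

We can now prove (\ref{main}). For later use we insert weights $w_x =
\ell_x^{-q}$, with $q=0$ or $q=\frac{1}{2}$, and define
\begin{equation}
B = \sum_x w_x X_x, \quad M(\omega) = V^{-1}[(B,B)_\omega]\av.
\end{equation}
For $q=0$ we have $M=\chi$. By (\ref{stable}), $e^{-3s/4} \leq
w'_y/w_y \leq e^{s/4}$. Combining this with (\ref{linear}) and the
bound on $|P_y|$ gives
\begin{equation}
|w'_y \chi'_{ay}(\omega_1) - w_y P_y|
\leq 3s\, g\beta\, w_y \chi_{xy}.
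\label{error}
\end{equation}
We may assume $M(\omega_1)>0$. Set
\begin{equation}
s_0 = \frac{M(\omega_1)}{600\,M(0)}, \quad
\gamma_x = \sqrt{\frac{s_0}{\beta\ell_x}}.
\end{equation}
Both are less than 1, because $M(\omega_1) \leq M(0)$ and $\beta\ell_x
\geq 1$. A trap added at $x$ with $g \leq \gamma_x$ has $s \leq s_0$.

The trial operator is $A = \sum_a c_a X_a$, summed over the traps
present in the sample. For $a = (x,\epsilon,g)$ we choose
\begin{equation}
c_a = \frac{w_x\, g}{\Gamma(\gamma_x)\, {\rm Re}\,D}
\quad \mbox{if } 1 \leq \beta|\epsilon| \leq 2,\ g \leq \gamma_x,
\label{ca}
\end{equation}
and $c_a=0$ otherwise. Here $w_x$ and $\gamma_x$ are evaluated in the
sample \emph{with the trap $a$ removed}. Averages of sums over traps
are given by the Mecke formula \cite{Mecke}: for a Poisson
configuration $\Pi$ and integrable $f$,
\begin{equation}
\Big[\sum_{a \in \Pi} f(a,\Pi \setminus a)\Big]\av
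= \sum_x \int d\epsilon\, \lambda(dg)\, [f(a,\Pi)]\av.
\label{mecke}
\end{equation}
All functions to which we apply it are bounded at fixed $L$ and
$\beta$. Note that $\Pi$ on the right has the distribution of the full
system. We therefore never expand in more than one trap, and the
collective effect of the others may be arbitrarily strong.

Apply (\ref{mecke}) to $(A,B)_{\omega_1}$, so that $f = c_a \sum_y
w'_y \chi'_{ay}(\omega_1)$. The energy window is symmetric and has
length $2/\beta$, and the integral over $g$ cancels the factor
$\Gamma(\gamma_x)$ in (\ref{ca}). Equations (\ref{sym}), (\ref{ReD})
and (\ref{error}) then yield
\begin{eqnarray}
[(A,B)_{\omega_1}]\av &\geq& \frac{2V}{\beta}
\big\{M(\omega_1) - 300 s_0 M(0)\big\}
\nonumber \\
&=& V M(\omega_1)/\beta.
\label{AB}
\end{eqnarray}

To bound $(A,A)_{\omega_1}$ we use (\ref{fsum}). Traps are not coupled
directly to one another, so $[X_a,[H,X_{a'}]] = 0$ for $a \neq a'$.
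Using $X_a^2=1$, $X_a b_a X_a = b_a^\dagger$, and number conservation,
the diagonal terms are
\begin{eqnarray}
\langle [X_a,[H,X_a]] \rangle &=& 2\epsilon_a \langle 1-2n_a \rangle
\nonumber \\
&&+\ 2g_a \langle b_a^\dagger b_{x_a} + b_{x_a}^\dagger b_a \rangle.
\end{eqnarray}
By (\ref{kinetic}) this is at most $8/\beta$ whenever $c_a \neq 0$.
Thus $(A,A)_{\omega_1} \leq (2\beta/\pi^2) \sum_a c_a^2$. A second use
of (\ref{mecke}), with (\ref{ReD}), gives
\begin{equation}
[(A,A)_{\omega_1}]\av \leq \frac{C_0}{\beta^2}
\sum_x \left[\frac{w_x^2}{\Gamma(\gamma_x)}\right]\av,
\label{AA}
\end{equation}
where $C_0 = 4 \times 10^4/\pi^2$.

The Schwarz inequality also holds for the disorder averaged form. Since
$[(B,B)_{\omega_1}]\av = VM(\omega_1)$, Eqs.\ (\ref{AB}) and (\ref{AA})
imply
\begin{equation}
M(\omega_1) \leq \frac{C_0}{V}
\sum_x \left[\frac{w_x^2}{\Gamma(\gamma_x)}\right]\av.
\end{equation}
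Now (\ref{tail}) gives $1/\Gamma(\gamma_x) \leq c^{-1}
(\beta\ell_x/s_0)^{1+\sigma/2}$, and $\chi_{xx} \leq \beta$ gives
$\beta\ell_x \leq 2\beta^2$. Substituting the value of $s_0$, we find
\begin{equation}
M(\omega_1) \left[\frac{M(\omega_1)}{M(0)}\right]^{1+\sigma/2}
\leq \frac{C\beta^{1+\sigma}}{V} \sum_x [\ell_x^{1-2q}]\av,
\label{general}
\end{equation}
with $C = 2^{\sigma/2}\, 600^{1+\sigma/2}\, C_0/c$. The case $q=0$ is
(\ref{main}).

The proof of (\ref{upper}) is shorter. Let $B = \sum_x X_x$, let $N_0$
be an integer nearest to $\langle N \rangle$, and let $Q$ project onto
$N \neq N_0$. Chebyshev's inequality gives $\langle Q \rangle \leq
4\,{\rm Var}\,N$. In a common eigenbasis of $H$ and $N$ we have
$S(\beta/2) = \sum_{m,n} \sqrt{p_m p_n}\, B_{mn}^2$. Since $B$ changes
$N$ by $\pm 1$, every nonzero term has $m$ or $n$ in the range of $Q$.
Two uses of the Schwarz inequality then give
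\begin{eqnarray}
S(\beta/2) &\leq& 2 \langle QB^2 \rangle^{1/2}
\langle B^2 \rangle^{1/2}
\nonumber \\
&\leq& 2 \langle Q \rangle^{1/4} \langle B^4 \rangle^{1/4}
\langle B^2 \rangle^{1/2}.
\end{eqnarray}
By (\ref{wick}), $\langle B^4 \rangle \leq 3 \langle B^2 \rangle^2$,
and $\langle B^2 \rangle = S(0)$. Hence $S(\beta/2)/S(0) \leq
2(12\,{\rm Var}\,N)^{1/4}$. Averaging, and using the concavity of the
fourth root, proves (\ref{upper}).

Let us now place the system (\ref{H}) at its critical point, and take
$L \to \infty$ with $\beta \propto L^z$. From here on we assume finite
size scaling of the order parameter correlations. The statement that
$L^z$ is their correlation time has two parts. Correlations decay
appreciably within time $\beta$, so that
\begin{equation}
\chi(\omega_1) \sim \chi(0) \sim L^{2-\eta},
\label{fss}
\end{equation}
and they do not decay much faster, so that the left side of
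(\ref{upper}) is of order unity. Factors $L^{o(1)}$ are allowed
throughout. If $\kappa$ is finite, whatever its origin, (\ref{upper})
gives $z \leq d$. If $\chi_{\rm loc} \sim L^\theta$, then (\ref{main})
and (\ref{fss}) give $2-\eta \leq (1+\sigma)z + \theta$. Together,
\begin{equation}
\frac{2-\eta-\theta}{1+\sigma} \leq z \leq d,
\label{exponents}
\end{equation}
and for broad couplings we may let $\sigma \to 0$. The lower bound
compares two susceptibilities, and adding a finite analytic background
to either one does not affect it. This is why it escapes the objection
of Ref.\ \cite{WM}.

In the conventional theory \cite{FWGF} a single exponent governs the
two point function in space and in time, so that on one site it decays
as $\tau^{-(d+z-2+\eta)/z}$. We allow in addition a Bose glass tail
$\propto 1/\tau$, which adds only a term of order $\ln\beta$ to
$\chi_{\rm loc}$. Integration up to $\beta$ gives $\theta =
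\max(0,2-d-\eta)$. For broad couplings (\ref{exponents}) becomes
\begin{equation}
\min(d,2-\eta) \leq z \leq d.
\label{conventional}
\end{equation}
Thus $z=d$ whenever $\eta \leq 2-d$. This condition was proposed on
physical grounds in Ref.\ \cite{FWGF}. It agrees with the estimates
$\eta = -0.22(6)$ \cite{Baranger} and $-0.40(15)$ \cite{Alvarez} in
$d=2$, and with $\eta \approx -1$ in $d=3$ \cite{Hitchcock}.

There is a second route to $z=d$ that makes no reference to $\eta$ or
$\theta$. Define the mean correlation coefficient of two sites,
\begin{equation}
r = \frac{1}{V^2} \sum_{x,y}
\left[\frac{\chi_{xy}(\omega_1)}{\sqrt{\ell_x \ell_y}}\right]\av.
\end{equation}
Every summand is bounded by 1 in magnitude, so rare sites and rare
samples cannot dominate a nonzero limit of $r$. For $q = \frac{1}{2}$
we have $M(\omega_1) = Vr$ and $M(0) \leq V$, and (\ref{general})
becomes the exact bound
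\begin{equation}
r^{2+\sigma/2} \leq C\beta^{1+\sigma}/L^d.
\label{ratio}
\end{equation}
For broad couplings and finite $\kappa$, the dimensionless ratios in
(\ref{upper}) and (\ref{ratio}) can both stay away from zero only if
$\beta = L^{d+o(1)}$. This route tolerates any spread in the local
amplitudes of the order parameter. It requires that the susceptibility
of a typical site be dominated by the critical modes.

For a model without traps the result is a stability criterion, in the
sense of Harris \cite{Harris}. Suppose its critical point has $z <
2-\eta-\theta$, and choose $\sigma$ so small that $(1+\sigma)z <
2-\eta-\theta$. Then (\ref{main}) shows that these exponents cannot
survive the addition of traps at any nonzero density. In particular,
$z=1.40$ and $\eta=-0.22$ \cite{Baranger} can describe a fixed point
stable against all short range disorder only if $\theta \geq 0.82$,
whereas the conventional value is $0.22$. A measurement of
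$\chi_{\rm loc}$ would test this directly.

We emphasize the limits of what has been shown. The existence of a
power law critical point is assumed. Without traps we obtain only the
upper bound on $z$ and the stability criterion, so $z=d$ follows there
only if the transition is universal. Nor do we prove that $\theta$
takes its conventional value. A strongly inhomogeneous order parameter
can raise $\theta$ and make $r$ vanish, leaving only (\ref{exponents}).
The scaling theory of the transition across a percolation threshold
\cite{VS} illustrates this. There $z = D_f < d$, where $D_f$ is the
fractal dimension of the clusters, and $2-\eta = 3D_f-d$. A fraction
$L^{D_f-d}$ of the sites have $\chi_{xx} \sim \beta$, so $\theta =
2D_f-d$. These exponents saturate $z \geq 2-\eta-\theta$, which
indicates that this bound cannot be improved in general.

To summarize, the localized excitations that make the compressibility
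analytic do not leave $z$ undetermined. When their couplings are
broadly distributed, the exact inequalities (\ref{main}) and
(\ref{upper}) confine $z$ to the range $2-\eta-\theta \leq z \leq d$.
For conventional scaling with $\eta \leq 2-d$ this range is the single
point $z=d$.

\end{document}
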